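\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\begin{center}
{\LARGE The vanishing coefficients of the Bergman function\\[4pt] expansions for Ricci-flat metrics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 15pt
\noindent\textbf{Abstract}\quad Let $g$ be a Ricci-flat K\"ahler metric on a complex manifold of dimension $n$, and let $a_j$ be the coefficients of its Bergman function expansion. Loi, Salis and Zuddas conjectured that $g$ is flat whenever $a_{n+1}=0$. We show that the conjecture holds exactly when $n\leq 2$. Firstly, the momentum construction gives, for every $n\geq3$, non-flat Ricci-flat cones with $a_j=0$ for all $j\geq n$. Secondly, we prove the conjecture for all surfaces, without completeness or symmetry, by a maximum principle for formal solutions of differential equations. The same method shows that a K\"ahler-Einstein surface with non-negative scalar curvature and constant $a_2$ is locally symmetric. Finally, we show that every $a_j$ with $j\geq2$ is positive near infinity for the Ricci-flat ALE metrics on crepant resolutions.

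\smallskip
\noindent\textbf{Key words:} Ricci-flat metrics $\cdot$ Bergman function expansion $\cdot$ Momentum construction $\cdot$ Maximum principle

\smallskip
\noindent\textbf{Mathematics Subject Classification:} 32Q25 $\cdot$ 32A25 $\cdot$ 53C25 $\cdot$ 53C55

\section{Introduction}

Consider a connected complex manifold $M$ of dimension $n$ with a K\"ahler metric $g$, and suppose for the moment that its K\"ahler form is $\omega=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\Phi$ with a global potential $\Phi$. For $\alpha>0$, write $K_\alpha$ for the reproducing kernel of the holomorphic functions in $L^2(M,e^{-\alpha\Phi}\omega^n/n!)$. The Bergman function is $\varepsilon(\alpha;z)=e^{-\alpha\Phi(z)}K_\alpha(z,\bar z)$. When $\bar\partial$ can be solved with good estimates, one has
\begin{equation}\label{exp}
\varepsilon(\alpha;z)\sim\sum_{j\geq0}a_j(z)\alpha^{n-j}\qquad(\alpha\to+\infty),
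\end{equation}
see Catlin \cite{Cat} and Zelditch \cite{Zel} for the compact version, and \cite{BBS,Eng,HM} for local versions. Each $a_j$ is a universal combination of complete contractions of the curvature tensor $R$ and its covariant derivatives. It is therefore defined for every K\"ahler metric. With $k$ the scalar curvature, Lu \cite{Lu} and Engli\v{s} \cite{Eng} found
\begin{equation}\label{a2}
a_0=1,\qquad a_1=\frac k2,\qquad a_2=\frac13\Delta k+\frac1{24}|R|^2-\frac16|\Ric|^2+\frac18k^2.
\end{equation}
They also computed $a_3$. For a Ricci-flat metric the formulas reduce to (see \cite{LSZ,Cri})
\begin{equation}\label{a3}
a_1=0,\qquad a_2=\frac1{24}|R|^2,\qquad a_3=\frac1{48}\Delta|R|^2 .
\end{equation}

The coefficients with $j>n$ govern the logarithmic term of the Szeg\H{o} kernel of the associated circle bundle, see Lu-Tian \cite{LT}, Ebenfelt-Xiao-Xu \cite{EXX} and Palmieri-Shen \cite{PS}. This paper deals with the following problem about the first of them.

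\begin{Conjecture}[Loi-Salis-Zuddas {\cite[Conjecture 2]{LSZ}}]
If a Ricci-flat K\"ahler metric on an $n$-dimensional complex manifold has $a_{n+1}=0$, then it is flat.
\end{Conjecture}

The conjecture does not assume completeness. In \cite{LSZ} it is proved for surfaces whose metric is radial, or complete and asymptotically locally Euclidean (ALE). Cristofori \cite{Cri} recently proved it for surfaces in the Gibbons-Hawking family. We decide the conjecture in every dimension.

\begin{Theorem}\label{T1}
Let $n\geq3$, and let $X\neq\CP^{n-1}$ be a flag manifold of dimension $n-1$, for example $\CP^1\times\CP^{n-2}$, with its homogeneous K\"ahler-Einstein metric. Let $M$ be the canonical bundle $K_X$ without its zero section, and put $\Phi(v)=\|v\|^{2/n}$. Denote by $p(m)$ the monic polynomial proportional to $\chi(X,K_X^{-m})$, and define numbers $c_j$ by
\begin{equation}\label{cj}
n^{n-1}p\Big(\frac sn\Big)=\sum_{j=0}^{n-1}c_j\prod_{i=j+1}^{n-1}(s+i).
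\end{equation}
Then the following statements hold.

$(\mathrm{i})$ $\Phi$ is the potential of a Ricci-flat K\"ahler metric whose curvature vanishes nowhere.

$(\mathrm{ii})$ For every $\alpha>0$,
\begin{equation}\label{eps}
\varepsilon(\alpha;\cdot)=\sum_{j=0}^{n-1}\frac{c_j}{\Phi^{j}}\,\alpha^{n-j}\sum_{\zeta^n=1}\zeta^{-j}e^{(\zeta-1)\alpha\Phi}.
\end{equation}

$(\mathrm{iii})$ $a_j=c_j\Phi^{-j}$ for $j<n$, and $a_j=0$ for all $j\geq n$.
\end{Theorem}

\begin{Theorem}\label{T2}
Every Ricci-flat K\"ahler metric with $a_3=0$ on a complex surface is flat.
\end{Theorem}

Since a Ricci-flat curve is flat, the two theorems give a full answer.

\begin{Corollary}
The conjecture holds in dimension $n$ if and only if $n\leq2$.
\end{Corollary}

One step towards Theorem \ref{T2} is a local classification of metrics whose first two coefficients are constant.

\begin{Theorem}\label{T3}
Let $g$ be a K\"ahler-Einstein metric with non-negative scalar curvature on a connected complex surface, not necessarily complete. If $a_2$ is constant, then $g$ is locally symmetric. If in addition $g$ is Ricci-flat, then it is flat.
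\end{Theorem}

The metrics of Theorem \ref{T1} are cones, and the vertex lies at finite distance. We do not decide whether there is a smooth complete counterexample for $n\geq3$. The next result excludes the most familiar candidates in all dimensions.

\begin{Theorem}\label{T4}
Let $n\geq2$, and let $\Gamma\subset SU(n)$ be a non-trivial finite group acting freely on $\CC^n\setminus\{0\}$. Let $g$ be a Ricci-flat ALE K\"ahler metric, in the sense of \cite{Joy}, on a crepant resolution of $\CC^n/\Gamma$. Then for each $j\geq2$ the coefficient $a_j$ is positive outside a compact set.
\end{Theorem}

\begin{Remark}
For $X=\CP^1\times\CP^1$ the left side of \eqref{cj} is $(s+1)(s+2)+\frac14$. Hence $\varepsilon=\alpha^3+\alpha/(4\Phi^2)$ up to an exponentially small error. This metric is locally the conifold metric.
\end{Remark}

Our starting point is the work of Feng \cite{Feng}. He used the momentum construction of Calabi \cite{Cal} and Hwang-Singer \cite{HS} to express $a_1$ and $a_2$ of a Hartogs domain through the coefficients of the base and the momentum profile. We carry this out for all coefficients when the profile is linear. Related terminating expansions were obtained on the quadric cone by Bommier-Hato, Engli\v{s} and Youssfi \cite{BEY}, following Gramchev-Loi \cite{GL}, and on disc bundles by Engli\v{s}-Zhang \cite{EZ}. The computation behind Theorem \ref{T1} is of the same kind. Its point is that it covers Ricci-flat metrics.

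Theorem \ref{T2} is the harder half. In \cite{Feng}, the conditions on two coefficients overdetermine the profile. Without symmetry there is no profile, but the two equations $\Ric=0$ and $a_3=0$ still bound every derivative of the curvature at a point by the curvature at that point. Thus the Taylor series of all non-flat solutions form a compact set, up to scaling. We prove a maximum principle on this set and apply it to the gradient of $|R|^{-1/2}$. On the cones of Theorem \ref{T1}, this function is proportional to the distance from the vertex.

Section 2 treats the cones. Section 3 contains the maximum principle, the compactness lemma and the proof of Theorem \ref{T3}. Theorems \ref{T2} and \ref{T4} are proved in Sections 4 and 5.

\section{The Bergman function expansions for Ricci-flat cones}

We first find the Ricci-flat profiles, then compute the Bergman function, and finally check that its expansion has the universal coefficients.

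Put $d=n-1$ and normalize the metric $g_X$ by $\Ric=g_X$. In local coordinates, $\phi=-\ln\det g_X$ is a potential of $g_X$, and $\omega_X=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\phi$ represents $c_1(X)$. For $v=w\,dz_1\wedge\dots\wedge dz_d$ set
$$t=\ln\|v\|^2=\phi(z)+\ln|w|^2 .$$
This is a proper function from $M$ onto $\RR$. Given a function $F$ with $F'>0$ and $F''>0$, the momentum variable is $x=F'(t)$ and the profile is $\varphi(x)=F''(t)$. Then
\begin{equation}\label{form}
\partial\bar\partial F(t)=x\,\partial\bar\partial\phi+\varphi(x)\,\partial t\wedge\bar\partial t,
\end{equation}
so $F(t)$ is a K\"ahler potential on $M$.

\begin{Lemma}\label{L1}
The metric with potential $\Phi=e^{t/n}$ is Ricci-flat, and its curvature vanishes nowhere.
\end{Lemma}

\begin{proof}
By \eqref{form}, the complex Hessian of $F(t)$ in the coordinates $(z,w)$ has determinant
$$x^d\varphi(x)\,|w|^{-2}\det g_X=x^d\varphi(x)e^{-t}.$$
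For $F=e^{t/n}$ we have $x=\Phi/n$ and $\varphi(x)=x/n$. The determinant is then the constant $n^{-n-1}$, so $\Ric=0$.

The local computation \cite[Lemma 2.5]{Feng}, with one-dimensional fibre and with our $x$ in place of $1+x$, gives
$$|R|^2=\frac{|R_X|^2}{x^2}-\frac{4\varphi\,k_X}{x^3}+2d(d+1)\frac{\varphi^2}{x^4}+4d\Big(\Big(\frac\varphi x\Big)'\Big)^2+(\varphi'')^2 .$$
Here $k_X=d$ and $\varphi=x/n$. Let $R^0_{i\bar jk\bar l}=(g_{i\bar j}g_{k\bar l}+g_{i\bar l}g_{k\bar j})/n$ be formed with $g_X$. Since $|R^0|^2=\langle R_X,R^0\rangle=2d/n$, we get
$$|R|^2=\frac1{x^2}\Big(|R_X|^2-\frac{2d}n\Big)=\frac{|R_X-R^0|^2}{x^2}.$$
The numerator is constant by homogeneity. If it were zero, $X$ would have constant positive holomorphic sectional curvature, and hence $X=\CP^d$.
\end{proof}

\begin{Lemma}\label{L2}
The Bergman function of $\Phi=e^{t/n}$ is given by \eqref{eps}.
\end{Lemma}

\begin{proof}
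With $\theta=\arg w$, formula \eqref{form} gives
$$\frac{\omega^n}{n!}=x^d\,dx\wedge\frac{d\theta}{2\pi}\wedge\frac{\omega_X^d}{d!},\qquad 0<x<\infty .$$
The circle action splits the Bergman space orthogonally into functions that are homogeneous of degree $m\in\mathbb Z$ on the fibres. Such a function is a section $\sigma\in H^0(X,K_X^{-m})$, so only $m\geq0$ occurs. Its squared modulus on $M$ is $|\sigma|_X^2\Phi^{nm}$, and its squared norm is
$$\|\sigma\|_{L^2(X)}^2\int_0^\infty(nx)^{nm}e^{-\alpha nx}x^d\,dx=\|\sigma\|^2_{L^2(X)}\frac{(nm+d)!}{n^n\alpha^{nm+n}} .$$

For an orthonormal basis $(\sigma_i)$ of $H^0(X,K_X^{-m})$, the sum $\sum_i|\sigma_i|_X^2$ is invariant under holomorphic isometries. It is therefore the constant $h^0(K_X^{-m})/\mathrm{vol}(X)$. By Kodaira vanishing and Riemann-Roch, this equals $p(m)$ for every $m\geq0$. Writing $\tau=\alpha\Phi$ and using \eqref{cj} with $s=nm$, we obtain
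$$\varepsilon=\alpha^ne^{-\tau}\sum_{m\geq0}\frac{n^np(m)\tau^{nm}}{(nm+d)!}
=\alpha^ne^{-\tau}\sum_{j=0}^{n-1}\frac{c_j}{\tau^j}\;n\sum_{m\geq0}\frac{\tau^{nm+j}}{(nm+j)!}.$$
For $0\leq j<n$ one has $n\sum_{m\geq0}\tau^{nm+j}/(nm+j)!=\sum_{\zeta^n=1}\zeta^{-j}e^{\zeta\tau}$. This proves \eqref{eps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Parts (i) and (ii) are Lemmas \ref{L1} and \ref{L2}. The terms of \eqref{eps} with $\zeta\neq1$ are exponentially small as $\alpha\to\infty$. So (iii) follows once we know that \eqref{exp} holds on $M$ with the universal coefficients.

Let $\Pi_\alpha$ be the Bergman projection. By Hsiao-Marinescu \cite[Theorem 1.6]{HM}, see also \cite{BBS}, the expansion \eqref{exp} holds locally uniformly along integers $\alpha$, with or without completeness, provided that
\begin{equation}\label{gap}
\|u-\Pi_\alpha u\|^2\leq C\alpha^{-1}\|\bar\partial u\|^2\qquad\text{for all }u\in C_c^\infty(M).
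\end{equation}

By Demailly \cite[Th\'eor\`eme 4.1]{Dem}, H\"ormander's estimate for $(n,1)$-forms with values in a positive line bundle holds for any K\"ahler metric, as soon as the manifold carries some complete K\"ahler metric. Our $M$ carries one: take $F'=\frac\pi2+\arctan t$ in \eqref{form}, so that $\int\sqrt{F''}\,dt$ diverges at both ends.

Now regard functions as $(n,0)$-forms with values in $K_M^{-1}$, and multiply the induced metric of $K_M^{-1}$ by $e^{-\alpha\Phi}$. As $\Ric=0$, the curvature is $\alpha\sqrt{-1}\partial\bar\partial\Phi$. Hence $\bar\partial u'=\bar\partial u$ has a solution with $\|u'\|^2\leq C\alpha^{-1}\|\bar\partial u\|^2$. The solution of least norm is $u-\Pi_\alpha u$, and \eqref{gap} follows.
\end{proof}

\section{The K\"ahler-Einstein surfaces with constant coefficient $a_2$}

We prove a maximum principle and a compactness lemma for formal power series, and then deduce Theorem \ref{T3}.

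Let $y=(y_1,\dots,y_m)$. For $u\in\RR[[y]]$ and $\beta\in\mathbb N^m$ put $u_\beta=\partial^\beta u$. A \emph{differential polynomial} $E$ assigns to $u$ the series $E(u)$ given by a fixed polynomial, with constant real coefficients, in finitely many $u_\beta$. Given a family $\mathcal E$ of differential polynomials and finitely many further ones $G_1,\dots,G_r$, set
\begin{equation}\label{S}
\mathcal S=\{u\in\RR[[y]]:\ E(u)=0\text{ for all }E\in\mathcal E,\quad G_i(u)(0)>0\text{ for all }i\}.
\end{equation}
We call $Q=Q_1/G$ \emph{admissible} if $Q_1$ is a differential polynomial and $G$ is a product of powers of the $G_i$. Then $Q(u)\in\RR[[y]]$ for $u\in\mathcal S$.

\begin{Lemma}\label{MP}
Let $Q$ be admissible, with $Q(v)(0)\geq0$ for all $v\in\mathcal S$. If $u\in\mathcal S$ and $Q(u)(0)=0$, then the linear part of $Q(u)$ vanishes and its quadratic part is non-negative.
\end{Lemma}

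For convergent $u$ one simply moves the base point. In general we replace this by a specialization. Step 2 below is a standard argument of differential algebra, a case of the structure theorem in Tressl \cite{Tre}.

\begin{proof}
Suppose that the conclusion fails. Then there is $\xi\in\RR^m\setminus\{0\}$ such that the first non-zero coefficient of the series $Q(u)(\tau\xi)\in\RR[[\tau]]$ is negative.

\textbf{Step 1.} We order the ring $\RR[[y]]$. Choose linear coordinates $(\tau,y')$ in which $\xi=(1,0)$. List the monomials $\tau^ay'^{\,b}$ lexicographically by $(b,a)$, so that the pure powers of $\tau$ come first. Call a non-zero series positive if its first non-zero coefficient is positive. This makes $\RR[[y]]$ an ordered domain. In it, $G_i(u)>0$ for all $i$ and $Q_1(u)<0$.

\textbf{Step 2.} We describe the subring $A=\RR[u_\beta:\beta\in\mathbb N^m]$ of $\RR[[y]]$. Order the multi-indices first by length and then lexicographically, and write $\prec$ for this order. Call $\beta$ \emph{principal} if $u_\beta$ is algebraic over the field $\RR(u_\delta:\delta\prec\beta)$. By Dickson's lemma there are finitely many principal indices $\beta_1,\dots,\beta_l$ such that every principal index has the form $\beta_i+\gamma$ with $\gamma\in\mathbb N^m$.

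For each $i$, take a non-zero polynomial of least degree over $\RR[u_\delta:\delta\prec\beta_i]$ which has $u_{\beta_i}$ as a root. Let $h_i\in A$ be the value of its derivative at $u_{\beta_i}$. By minimality $h_i\neq0$. Applying $\partial^\gamma$ to the relation gives
\begin{equation}\label{sep}
h_i\,u_{\beta_i+\gamma}\in\RR[u_\delta:\delta\prec\beta_i+\gamma]\qquad(\gamma\neq0).
\end{equation}
Put $h=h_1\cdots h_l$. Choose $\beta^*$ beyond all $\beta_i$ and all indices occurring in $Q_1,G_1,\dots,G_r$, and let $B=\RR[u_\delta:\delta\preceq\beta^*]$. This is a finitely generated algebra containing $h$.

By \eqref{sep} and induction, $A[1/h]$ is generated over $B[1/h]$ by the $u_\beta$ with $\beta\succ\beta^*$ not principal. Each of these is transcendental over all earlier derivatives. Hence $A[1/h]$ is a polynomial ring over $B[1/h]$, possibly in infinitely many variables.

\textbf{Step 3.} We use the Artin-Lang theorem \cite[Section 4.1]{BCR}: a finitely generated ordered domain over $\RR$ has a homomorphism to $\RR$ that preserves the signs of any finitely many given elements. Thus there is $\chi:B\to\RR$ with
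$$\chi(h)\neq0,\qquad\chi(G_i(u))>0,\qquad\chi(Q_1(u))<0.$$
By Step 2, $\chi$ extends to $A$. Put $v=\sum_\beta\chi(u_\beta)y^\beta/\beta!$. Then $E(v)(0)=\chi(E(u))$ for every differential polynomial $E$. Applying this to the $G_i$ and to all derivatives of the members of $\mathcal E$, we get $v\in\mathcal S$. Applying it to $Q_1$, we get $Q(v)(0)<0$, a contradiction.
\end{proof}

A \emph{formal potential} is a real formal power series $\phi$ on $\CC^2=\RR^4$ with $\phi_{1\bar1}(0)>0$ and $\det(\phi_{i\bar j})(0)>0$. It defines a formal K\"ahler metric. The tensor identities used below come from differentiation and algebra alone, so they hold for formal metrics. In this section and the next, $\Delta=\tr\nabla^2$ and the norms are the Riemannian ones. This changes $|R|^2$ and $\Delta|R|^2$ only by positive constant factors.

The real and imaginary parts of the components of $\nabla^jR$, and of their contractions, are differential polynomials in $\phi$ divided by powers of $\det(\phi_{i\bar j})$. So these quantities are admissible, and curvature equations define sets of the form \eqref{S}.

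By a formal holomorphic change of coordinates and the addition of a pluriharmonic series, any formal potential takes Bochner's normal form \cite{Boc}
\begin{equation}\label{nf}
\phi=|z|^2+\sum_{|\beta|,|\gamma|\geq2}b_{\beta\gamma}z^\beta\bar z^\gamma .
\end{equation}
This preserves curvature equations and the values of scalar invariants at $0$. We give the normal forms the topology of convergence of each coefficient. The value at $0$ of a scalar invariant is then continuous.

\begin{Lemma}\label{CP}
Fix $\lambda\in\RR$ and $c\geq0$. The normal forms satisfying
$$\Ric=\lambda g,\qquad\Delta|R|^2=0,\qquad|R|^2(0)=c$$
form a compact set.
\end{Lemma}

\begin{proof}
Let $\mathcal I_j$ be the linear span of the complete contractions of tensor products of $R,\nabla R,\dots,\nabla^jR$. For an Einstein metric, the Bianchi identity expresses $\Delta R$ as a polynomial in $R$. Commuting derivatives, we see that $\Delta\nabla^iR$ is a polynomial in $R,\dots,\nabla^iR$. The Leibniz rule therefore gives
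\begin{equation}\label{I}
\Delta\mathcal I_{j-1}\subset\mathcal I_j,\qquad\Delta|\nabla^jR|^2-2|\nabla^{j+1}R|^2\in\mathcal I_j ,
\end{equation}
with coefficients depending only on $\lambda$.

We claim that $|\nabla^jR|^2\in\mathcal I_{j-1}$ for every $j\geq1$, again with coefficients depending only on $\lambda$. For $j=1$ this follows from $\Delta|R|^2=0$ and the second formula in \eqref{I}. If it holds for $j$, we apply $\Delta$ and use both formulas to get it for $j+1$.

By induction, $|\nabla^jR|(0)\leq C_j(\lambda,c)$ for all $j$. Each $b_{\beta\gamma}$ is a constant multiple of a component of $\nabla^{|\beta|+|\gamma|-4}R(0)$ plus a polynomial in coefficients of lower degree. So each $b_{\beta\gamma}$ is bounded on our set. The set is also closed, being defined by polynomial equations in the coefficients. Hence it is compact.
\end{proof}

We next recall some facts from Derdzi\'nski \cite{Der}. On an oriented Einstein four-manifold with Riemannian scalar curvature $s$, the anti-self-dual Weyl tensor $W$ is a trace-free symmetric endomorphism of the rank three bundle $\Lambda^-$. It is divergence-free, and
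\begin{equation}\label{W}
\Delta W=\frac s2W-6W^2+2(\tr W^2)\,\mathrm{Id}.
\end{equation}
On a K\"ahler-Einstein surface the remaining part of the curvature tensor is parallel and is determined by $s$. So $|R|^2$ is a positive multiple of $\tr W^2$ plus a fixed multiple of $s^2$. Put
$$N=\tr W^2,\qquad T=\tr W^3 .$$
As $W$ is trace-free of size three, $\tr W^4=N^2/2$ and $6T^2\leq N^3$. Equality holds in the latter exactly when $W$ has a repeated eigenvalue.

\begin{Lemma}\label{LW}
At a given point, choose an orthonormal eigenbasis of $W$, and let $Y_{ij}$ be the tangent vector dual to the $(i,j)$ entry of $\nabla W$. If $Y_{11}=Y_{22}=Y_{33}=0$, then at this point
$$|Y_{12}|=|Y_{13}|=|Y_{23}|,\qquad\Delta T=3\Big(\frac s2T-N^2\Big).$$
\end{Lemma}

\begin{proof}
Up to a common factor, the basis of $\Lambda^-$ consists of the fundamental forms of orthogonal complex structures $J_1,J_2,J_3$ on the tangent space. The vanishing of the divergence reads $\sum_iJ_iY_{ij}=0$ for $j=1,2,3$. For $j=1$ this gives $J_2Y_{12}=-J_3Y_{13}$, and for $j=2$ it gives $J_1Y_{12}=-J_3Y_{23}$. So the three lengths agree.

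Let $\mu_i$ be the eigenvalues of $W$. Summing over an orthonormal tangent frame,
$$\sum_a\tr\big(W(\nabla_aW)^2\big)=\sum_{i<j}(\mu_i+\mu_j)|Y_{ij}|^2=2|Y_{12}|^2\tr W=0 .$$
Hence $\Delta T=3\tr(W^2\Delta W)$, and \eqref{W} gives the result.
\end{proof}

We now look at an extremum of $T$, as Peng and Terng \cite{PT} did for the cube of the shape operator of a minimal hypersurface. For compact four-manifolds, related theorems on the sign of the determinant of a half Weyl tensor are due to Wu \cite{Wu} and LeBrun \cite{LeB}.

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{a2}, $|R|^2$ is constant, and so is $N$. If $N=0$, the curvature is parallel, and it vanishes when $s=0$. So assume $N>0$.

Let $\mathcal S$ be the set of all formal K\"ahler-Einstein potentials with the same $s$ as $g$ and with $\tr W^2$ identically equal to $N$. It contains the Taylor series of a potential of $g$ at every point. For each member of $\mathcal S$, formula \eqref{W} gives
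\begin{equation}\label{N}
0=\frac12\Delta N=|\nabla W|^2+\frac s2N-6T,\qquad\text{hence}\qquad T(0)\geq\frac{sN}{12}\geq0 .
\end{equation}
By Lemma \ref{CP}, $T(0)$ attains its minimum $T_0$ on $\mathcal S$, say at $\phi$. Lemma \ref{MP}, applied to $Q=T-T_0$, shows that $dT=0$ and $\Delta T\geq0$ at the origin for this $\phi$.

Suppose that $6T_0^2<N^3$, so that $W(0)$ has distinct eigenvalues. The differentials of $\tr W$, $N$ and $T$ vanish at $0$. This means $\sum_i\mu_i^lY_{ii}=0$ for $l=0,1,2$, and so all $Y_{ii}$ vanish. By Lemma \ref{LW} and \eqref{N},
$$\frac13\Delta T(0)=\frac s2T_0-N^2\leq\frac{6T_0^2}N-N^2<0,$$
a contradiction.

Hence $T_0=\sqrt{N^3/6}$, which is the largest possible value of $T$. It follows that $T=T_0$ at every point of the surface. So $W$ has constant eigenvalues $2\mu,-\mu,-\mu$ with $\mu>0$. Then $\nabla W$ has zero diagonal blocks with respect to the two eigenspaces, that is, $Y_{11}=Y_{22}=Y_{33}=Y_{23}=0$. Lemma \ref{LW} gives $\nabla W=0$, so $g$ is locally symmetric.

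Finally, \eqref{N} now gives $sN=12T_0>0$. Thus $N>0$ cannot occur for a Ricci-flat metric.
\end{proof}

\section{Proof of Theorem \ref{T2}}

It remains to pass from harmonic $|R|^2$ to constant $|R|^2$. The computation is that of Yau's gradient estimate \cite{Yau}, with Lemmas \ref{MP} and \ref{CP} in place of completeness.

\begin{Lemma}\label{GE}
Let $\mathcal S$ be the set of formal potentials on $\CC^2$ such that $\Ric=0$ and such that $f=|R|^2$ satisfies $\Delta f=0$ and $f(0)>0$. Then $df(0)=0$ for every member of $\mathcal S$.
\end{Lemma}

\begin{proof}
We may assume that $\mathcal S$ is not empty. Define the power series
$$\rho=f^{-1/4},\qquad P=|\nabla\rho|^2 .$$
The equation $\Delta\rho^{-4}=0$ becomes
\begin{equation}\label{rho}
\Delta\rho=\frac{5P}\rho .
\end{equation}
Multiplying the metric by $c>0$ multiplies $f$ by $c^{-2}$ and leaves $P$ unchanged. So every value of $P(0)$ on $\mathcal S$ is taken at a normal form with $f(0)=1$. By Lemma \ref{CP}, $P(0)$ attains its maximum $P_0$ on $\mathcal S$, say at $\phi$.

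Suppose that $P_0>0$. The expression
$$Q=P_0^2-P^2=P_0^2-\frac{|\nabla f|^4}{256f^5}$$
is admissible, so Lemma \ref{MP} applies to it. Since $P_0-P=Q/(P_0+P)$, we get $\nabla P=0$ and $\Delta P\leq0$ at the origin for this $\phi$.

The first condition says that the non-zero vector $\nabla\rho(0)$ lies in the kernel of the Hessian $\nabla^2\rho(0)$. The Hessian therefore has rank at most three, and $|\nabla^2\rho|^2\geq(\Delta\rho)^2/3$ at $0$. Bochner's formula, together with $\Ric=0$ and \eqref{rho}, gives at the origin
\begin{equation}\label{boch}
\frac12\Delta P=|\nabla^2\rho|^2+\langle\nabla\Delta\rho,\nabla\rho\rangle\geq\Big(\frac{25}3-5\Big)\frac{P_0^2}{\rho^2}>0 .
\end{equation}
This is a contradiction. Hence $P_0=0$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We work on one connected component. By \eqref{a3}, the function $f=|R|^2$ is harmonic. At a point where $f>0$, Lemma \ref{GE} applies to the Taylor series of a local potential and gives $df=0$. At a zero of $f$ we also have $df=0$, because $f\geq0$. So $f$ is constant, and so is $a_2$. By Theorem \ref{T3} the metric is flat.
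\end{proof}

\begin{Remark}
In complex dimension $n$ the constant in \eqref{boch} becomes $25/(2n-1)-5$. It is positive for $n=2$ and zero for $n=3$. The conifold realizes the borderline case: there $|R|^2$ is a multiple of $r^{-4}$, with $r$ the distance from the vertex, and $r^{-4}$ is harmonic on a cone of real dimension six.
\end{Remark}

\section{The coefficients of the Bergman function expansions for ALE metrics}

We compute the part of $a_j$ that is quadratic in the curvature, and show that it dominates at infinity.

A Ricci-flat K\"ahler metric is real analytic. Write its normal form \eqref{nf} at a point as $\phi=|z|^2+u$, now with $z\in\CC^n$, and let $u_{pq}$ be the part of $u$ of bidegree $(p,q)$. Let $\EE_\alpha$ denote the mean for the probability measure proportional to $e^{-\alpha|z|^2}$, and put $\EE=\EE_1$. The sign $\equiv$ means equality up to a universal polynomial in the Taylor coefficients of $u$ whose monomials all have degree at least three. For series it is understood coefficient by coefficient.

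\begin{Lemma}\label{QP}
For a Ricci-flat K\"ahler metric and $j\geq2$,
$$a_j(0)\equiv\sum_{\substack{p+q=j+2\\ p,q\geq2}}\frac{(p-1)(q-1)}{2(j+1)}\,\EE|u_{pq}|^2 .$$
\end{Lemma}

\begin{proof}
The function $\ln\det(\phi_{a\bar b})$ is pluriharmonic, and by \eqref{nf} it has no purely holomorphic or antiholomorphic terms. So it vanishes. With $\Delta_0=\sum_a\partial_a\partial_{\bar a}$ this gives
\begin{equation}\label{MA}
\Delta_0u\equiv\frac12\sum_{a,b}|\partial_a\partial_{\bar b}u|^2 .
\end{equation}
In particular, inside a quadratic expression each $u_{pq}$ may be treated as a harmonic polynomial.

The local reproducing formula \cite{BBS,Eng}, applied at the origin to the function $1$, is the identity of formal series in $1/\alpha$
$$1=\EE_\alpha\Big(e^{-\alpha u}\sum_{j\geq0}a_j(0,\bar z)\alpha^{-j}\Big).$$
Here $a_j(0,\bar z)$ is the Taylor series of $a_j$ with $z$ set to $0$, and we have used $\phi(0,\bar z)=0$ and $\det(\phi_{a\bar b})=1$.

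For $j\geq1$, the part of $a_j$ that is linear in $u$ is a multiple of $\Delta_0^{j+1}u$, by unitary invariance and homogeneity. By \eqref{MA}, $a_j$ is therefore at least quadratic. Modulo cubic terms we may thus drop the factor $e^{-\alpha u}$ from the terms with $j\geq1$. Since $\EE_\alpha a_j(0,\bar z)=a_j(0)$, we get
\begin{equation}\label{gauss}
\sum_{j\geq1}a_j(0)\alpha^{-j}\equiv\alpha\,\EE_\alpha u-\frac{\alpha^2}2\,\EE_\alpha u^2 .
\end{equation}

Harmonic polynomials of different bidegrees are orthogonal for $\EE$. If $h$ is harmonic of bidegree $(p,q)$, then $\sum_{a,b}\EE|\partial_a\partial_{\bar b}h|^2=pq\,\EE|h|^2$. By \eqref{MA}, the coefficient of $\alpha^{-j}$ in $\alpha\,\EE_\alpha u$ is thus
$$\EE u_{j+1,j+1}=\frac{\EE\Delta_0u_{j+1,j+1}}{j+1}\equiv\sum_{p+q=j+2}\frac{pq}{2(j+1)}\,\EE|u_{pq}|^2 .$$
The last term of \eqref{gauss} contributes $-\frac12\sum_{p+q=j+2}\EE|u_{pq}|^2$. Since $pq-(j+1)=(p-1)(q-1)$, the lemma follows.
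\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Joyce \cite[Theorem 8.2.3]{Joy}, outside a compact set $g$ lifts to a metric with potential
$$|z|^2+A|z|^{2-2n}+\psi,$$
where $A<0$ and $\nabla^l\psi=o(|z|^{2-2n-l})$ for all $l\geq0$.

Consider the point $re$ with $|e|=1$ and $r\to\infty$. Divide the coordinates by $r$ and the metric by $r^2$. This multiplies $a_j$ by $r^{2j}$. Near $e$ the new potential is
$$|z|^2+r^{-2n}\big(A|z|^{2-2n}+o(1)\big),$$
where the error tends to zero with all its derivatives, uniformly in $e$.

The coefficients of the normal form depend smoothly on the Taylor coefficients of the potential. To first order at the flat metric, normalization only removes the terms with $p\leq1$ or $q\leq1$. Hence $u_{pq}=r^{-2n}(AH_{pq}+o(1))$ for $p,q\geq2$, where $H_{pq}$ is the part of bidegree $(p,q)$ of the Taylor series of $|z|^{2-2n}$ at $e$. On the line $z=(1+\zeta)e$ this function equals $(1+\zeta)^{1-n}(1+\bar\zeta)^{1-n}$, so every $H_{pq}$ is non-zero.

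The cubic terms in Lemma \ref{QP} are $O(r^{-6n})$. Therefore
$$a_j(re)=\big(C_{n,j}A^2+o(1)\big)\,r^{-4n-2j}$$
with a constant $C_{n,j}>0$, which is independent of $e$ by unitary invariance. So $a_j>0$ for large $r$.
\end{proof}

\end{document}
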